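\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\coef#1{\langle#1\rangle}
\def\ff#1{^{\underline{#1}}}
\def\fl#1{\lfloor#1\rfloor}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Di Francesco's determinant and polyhedral groups]
{Determinant evaluations of Di Francesco's type\\ from polyhedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koutschan, Krattenthaler and Schlosser evaluated Di Francesco's
determinant for twenty-vertex configurations and conjectured formulas
for many similar determinants. We show that Di Francesco's determinant
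is the simplest case of one product formula attached to the square, the
tetrahedron and the octahedron. We then prove all conjectures of these
authors that had remained open, and we extend their finite list of
determinants with modulus~$4$ to an infinite family. We also obtain a short
proof of their one-parameter generalization of Di Francesco's
determinant, two companions of it, and a $q$-analogue of another of
their evaluations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DF}, Di Francesco proved that certain configurations of the
twenty-vertex model, and also the domino tilings of his Aztec triangles,
are counted by one half of the determinant below. He conjectured that
\begin{equation}\label{eq:DF}
\det_{0\le i,j\le n-1}\left(2^i\binom{i+2j+1}{2j+1}
+\binom{-i+2j+1}{2j+1}\right)
=2\prod_{i=1}^n\frac{2^{i-1}(4i-2)!}{(n+2i-1)!}.
\end{equation}
Throughout, $y\ff k=y(y-1)\cdots(y-k+1)$,
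$(y)_k=y(y+1)\cdots(y+k-1)$ and $\binom yk=y\ff k/k!$ for $k\ge0$,
while $\binom yk=0$ for $k<0$. We write $\coef{v^k}f$ for the
coefficient of $v^k$ in~$f$.

Koutschan, Krattenthaler and Schlosser \cite{KKS} proved \eqref{eq:DF}
with Zeilberger's holonomic Ansatz~\cite{Z}. Using a result of Corteel,
Huang and Krattenthaler \cite{CHK}, they also inserted a free parameter.
Byun and Ciucu \cite{BC} have since found a combinatorial proof of the
tiling formula; see \cite{FS,Y} for related enumerations.

A computer search in \cite{KKS} produced many further determinants that
factor completely, with $2^i$ replaced by $a^{i+\be}$ and $2j$ by~$mj$.
The authors asked whether these apparently sporadic cases have an
explanation, and whether more of them lie outside the range searched.
They left four conjectures: three one-parameter families with $m=a=3$
\cite[Conj.~13]{KKS}, a recurrence for $(m,a)=(2,4)$
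\cite[Conj.~17]{KKS}, and a list of identities for $(m,a)=(4,2)$
\cite[Conjs.~21 and~23]{KKS}. Chen, Chern and Yoshida \cite{CCY}
proved two of the five product formulas of Conjecture~23 by computer
algebra; one of these evaluates the determinant of Conjecture~21. To our
knowledge, everything else in these conjectures has remained open.

Our main result explains these determinants together with \eqref{eq:DF}.
For integers $\al,\be\ge0$ and~$h$, and a sign $\ep=\pm1$, put
\begin{equation}\label{eq:Delta}
\Delta(n)=\det_{0\le i,j\le n-1}\left(a^{i+\be}\binom{i+mj+\gamma}{mj+\al}
+\ep\binom{-i+mj+\gamma-2\be}{mj+\al}\right),
\end{equation}
where $\gamma=\al+\be-h-1$, and put $\Delta(0)=1$. Let
\[
(m,a,\ka)\in\{(2,2,4),\ (3,3,4),\ (4,2,6)\}.
\]
The three triples belong to the square, the tetrahedron and the
octahedron, and $\ka$ is the number of vertices. We call a polynomial
$\Phi(v)=\sum_l\Phi_lv^{ml}$ with $\Phi_0=1$ a \emph{Klein form} of even
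weight~$D$ and sign~$\ep$ if
\begin{equation}\label{eq:Klein}
(1-v)^D\,\Phi\Bigl(\frac{v+a-1}{v-1}\Bigr)=\ep\,a^{D/2}\,\Phi(v).
\end{equation}
Under multiplication, weights add and signs multiply. The basic
examples are classical \cite{Kl}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|lc|lc}
m&\ep=+1&D&\ep=-1&D\\\hline
2&1+v^2&2&1-6v^2+v^4&4\\
3&1-v^3&4&1+\frac52v^3-\frac18v^6&6\\
4&H=1+14v^4+v^8&8&T=1-33v^4-33v^8+v^{12}&12
\end{array}
\]
With a Klein form we associate the numbers
\begin{equation}\label{eq:Q}
S_\Phi(\nu)=\sum_l\Phi_l(1-a)^{ml}\Bigl(1-l+\frac\nu m\Bigr)_\nu,
\qquad
Q_\Phi(\nu)=\ep\,(a-1)^\nu\,\frac{(\ka\nu+\ka-D-2)\ff\nu}{S_\Phi(\nu)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $h\ge-1$, $0\le\be\le h+1$ and $\al\ge0$, with $\ep=1$ if $h=-1$. Put
\[
n_0=h+1-\be,\qquad c=2h+1-\al-m(n_0-1),\qquad D=\ka c-2h-2.
\]
Suppose that $D<m\ka$, that $\Phi$ is a Klein form of weight~$D$ and
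sign~$\ep$, and that $\al<m$ or $c\le m$. Then $S_\Phi(\nu)\ne0$ for
$\nu\ge c$, and for all $n\ge\max\{n_0,1\}$ we have
\begin{equation}\label{eq:main}
\Delta(n)=C\prod_{\nu=c}^{n-n_0+c-1}Q_\Phi(\nu),
\end{equation}
where $C=\Delta(n_0)$ if $h\ge0$, and $C=2$ if $h=-1$.
\end{theorem}

The case $m=2$, $h=-1$, $\al=1$, $\Phi=1$ is \eqref{eq:DF}. The sum in
\eqref{eq:Q} is a Pochhammer symbol times a fixed rational function
of~$\nu$. Indeed, for $\nu\ge c$,
\begin{equation}\label{eq:s}
\ep S_\Phi(\nu)=\Bigl(1+\frac\nu m\Bigr)_\nu s_\Phi(\nu),\qquad
s_\Phi(\nu)=\ep\sum_l\Phi_l(1-a)^{ml}\frac{(\nu/m)\ff l}{(\nu+\nu/m)\ff l}.
\end{equation}
(The denominators are non-zero, since
$\nu+\nu/m\ge(m+1)D/(m\ka)>D/m-1$.)

Section~\ref{sec:groups} introduces the groups behind
Theorem~\ref{thm:main}. Section~\ref{sec:warm} is a warmup, in which one
change of variable yields the one-parameter extensions of \eqref{eq:DF}
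from \cite{KKS} and two companions with a minus sign.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In
Section~\ref{sec:tet} we compute the constant~$C$ for three tetrahedral
families and thereby prove \cite[Conj.~13]{KKS}. In
Section~\ref{sec:oct} we prove all of \cite[Conj.~23]{KKS}, and we show
that each $h\ge0$ gives an octahedral evaluation with $C\ne0$.
Section~\ref{sec:tri} proves \cite[Conj.~17]{KKS}, using the symmetry
of the triangle. Section~\ref{sec:open} contains a $q$-analogue and says
what we leave open. None of the proofs needs computer algebra.

\section{Three finite groups}\label{sec:groups}

We always write $w=1-v$. Let $\zeta$ be a primitive $m$-th root of
unity, and let $\cG$ be the group of M\"obius transformations generated by
\[
\rho(v)=\zeta v\qquad\text{and}\qquad\si(v)=\frac{v+a-1}{v-1}.
\]
The involution $\si$ sends $w$ to $a/w$.

For an even integer $d$, a \emph{function of weight~$d$} is a rational
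function $f$ on which M\"obius transformations $g$ act from the right by
\[
(f|g)(v)=g'(v)^{-d/2}f(g(v)).
\]
Its order at $\infty$ is defined as $d-\deg f$. With this convention,
the order of $f|g$ at $p$ is the order of $f$ at~$g(p)$, and the orders
of $f\ne0$ add up to~$d$. A \emph{form} is a function without poles,
that is, a polynomial of degree at most~$d$. Forms of negative weight
are zero. A \emph{relative invariant} is a function $f$ with
$f|g=\chi(g)f$ for all $g\in\cG$, where $\chi$ is a character of~$\cG$.
Equation \eqref{eq:Klein} says that $\Phi|\si=(-1)^{D/2}\ep\Phi$, so
Klein forms are relative invariants.

Let $\eta=\ka-m-1\in\{0,1\}$, and consider the two forms of weight~$\ka$
\[
K=v^\eta(1-v^m),\qquad K_0=v\left(1-\Bigl(\frac v{1-a}\Bigr)^m\right).
\]
They coincide unless $m=3$. Substitution shows that both satisfy
\eqref{eq:Klein} with $D=\ka$ and $\ep=1$. Hence they are relative
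invariants, and $\cG$ permutes the $\ka$ zeros of each. In particular,
$\cG$ is finite. Both actions are transitive, because $\si$ exchanges
$1$ with~$\infty$ and $0$ with $1-a$. An element fixing $\infty$ is an
affine map that permutes the finite zeros of~$K$. It fixes their
centroid~$0$, so it is a power of~$\rho$. Therefore $|\cG|=m\ka$, and
the stabilizers of $\infty$ and of~$0$ are both generated by~$\rho$.
The three groups are the dihedral group of order~$8$, $A_4$, and~$S_4$.

Given a character $\chi$ of $\cG$, we write $f\|g=\chi(g)^{-1}f|g$. We
call $f$ \emph{balanced} if
\[
f\|\rho=f\qquad\text{and}\qquad\sum_{g\in\cG}f\|g=0.
\]
A balanced function times a relative invariant is again balanced, for
the product of the two characters.

Our main tool is a residue. For even $d\ge0$, a function $\psi$ of
weight $-d-2$, and a point $p$ of the Riemann sphere, let
\[
(\cR_p\psi)(v)=\Res_{t=p}\,(v-t)^d\psi(t)\,dt.
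\]
This is a form of weight $d$. From $(g(v)-g(t))^2=g'(v)g'(t)(v-t)^2$ we get
\begin{equation}\label{eq:cov}
(\cR_{g(p)}\psi)|g=\cR_p(\psi|g)
\end{equation}
for every M\"obius transformation $g$. Moreover,
\begin{equation}\label{eq:R0}
\cR_0(t^{-j-1})=(-1)^j\binom djv^{d-j}\qquad(0\le j\le d).
\end{equation}
Consequently, for $1\le r\le d+1$, the map $\cR_p$ is a bijection from
polar parts at $p$ of order at most~$r$ to forms of order at least
$d+1-r$ at~$p$. The next statement is a version of Jordan's lemma on
binary forms (see \cite{GY}).

\begin{lemma}\label{lem:J}
Let $1\le r\le d+1$. For each $p$ in a finite set $Z$, let $P_p$ be a
form of weight~$d$ and of order at least $d+1-r$ at~$p$. If
$\sum_pP_p=0$, then there is a unique function $\psi$ of weight $-d-2$
whose poles lie in $Z$ and have order at most~$r$, and which satisfies
$\cR_p\psi=P_p$ for all $p\in Z$.
\end{lemma}

\begin{proof}
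By \eqref{eq:cov} we may assume that $\infty\notin Z$. The polar parts
of $\psi$ are prescribed, which gives uniqueness. Let $\psi$ be their
sum. The hypothesis says that the residues of $t^j\psi(t)\,dt$ on $Z$
add up to zero for $0\le j\le d$. Thus $\psi(t)=O(t^{-d-2})$ as
$t\to\infty$, which means that $\psi$ has no pole at~$\infty$.
\end{proof}

\begin{lemma}\label{lem:bal}
If a non-zero balanced form $P$ of weight $d$ has order at least $e\ge0$
at~$0$, then there is a non-zero relatively invariant form of weight
$\ka(d+1-e)-d-2$. In particular, this number is non-negative.
\end{lemma}

\begin{proof}
The forms $P_{g(0)}=P\|g^{-1}$, indexed by the zeros of $K_0$, are well
defined and add up to zero. Lemma~\ref{lem:J} with $r=d+1-e$ gives a
function $\psi\ne0$. By \eqref{eq:cov} and uniqueness, $\psi\|g=\psi$
for all $g\in\cG$. The required form is $K_0^r\psi$.
\end{proof}

\section{A warmup}\label{sec:warm}

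For $m=a=2$ the parameter $h$ need not be an integer. The two cases with
$e=0$ of the following theorem are \cite[Ths.~6 and~8]{KKS}, with the
product arranged differently. The cases with $e=1$ are the announced
companions.

\begin{theorem}\label{thm:square}
For $\al,e\in\{0,1\}$, an indeterminate $x$, and all $n\ge1$, we have
\begin{multline*}
\det_{0\le i,j\le n-1}\left(2^{i+e}\binom{x+i+e+2j+\al}{2j+\al}
+(-1)^e\binom{x-i-e+2j+\al}{2j+\al}\right)\\
=2^{\binom n2+1-e}\prod_{i=0}^{n-1}
\frac{i!\,(x+2i+2e+1)_{n-i-e}\,\Gamma(x+4i+2\al+2e+1)}
{(2i+\al)!\,\Gamma(x+n+2i+\al+e+1)}.
\end{multline*}
\end{theorem}

\begin{proof}
As in \cite{GX,DF,KKS}, we perform row and column operations on
generating functions. Put $s=x+1$ and $k_j=2j+\al$. The $(i,j)$-entry is
\[
\coef{v^{k_j}}\,w^{-s}\bigl((2/w)^{i+e}+(-1)^ew^{i+e}\bigr).
\]
Let $\phi=w+2/w-3=v(1+v)/w$. Unitriangular row operations turn the
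series in row $i$ into $w^{-s}(2/w-w)^e\phi^i$, once a factor~$2$ has
been taken out of row~$0$ in the case $e=0$.

Since $\al\le1$, the determinant does not change if all rows are
multiplied by one even series with constant term~$1$. Nor does it change
if we expand in powers of an odd series $t=v+O(v^3)$ instead of~$v$. Now
\[
1+\phi=\frac{1+v^2}w,\qquad
\frac2w-w=\frac{(1+\phi)^2}{1-\phi}\cdot\frac{1-6v^2+v^4}{(1+v^2)^2},\qquad
t:=\frac\phi{(1+\phi)^2}=\frac{v(1-v^2)}{(1+v^2)^2},
\]
and $t$ is odd. Hence we may replace the $(i,j)$-entry by the following
expression with $k=k_j$, which we evaluate by Lagrange inversion:
\[
\coef{t^k}\frac{\phi^i(1+\phi)^{s+2e}}{(1-\phi)^e}=
\begin{cases}\frac{2i+s}{2k+s}\binom{2k+s}{k-i},&e=0,\\[3pt]
\binom{2k+s+1}{k-i},&e=1.\end{cases}
\]
The theorem follows from the identity
\[
\det_{0\le i,j\le n-1}\binom{2k_j+y}{k_j-i}=\prod_{i<j}(k_j-k_i)
\prod_{i=0}^{n-1}\frac{(y+2i+1)_{n-1-i}\,\Gamma(2k_i+y+1)}
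{k_i!\,\Gamma(k_i+y+n)}
\]
with $y=s+e$. This is a case of \cite[Lemma~3]{Kr}. To check it, take
$\Gamma(2k_j+y+1)/(k_j!\,\Gamma(k_j+y+n))$ out of column~$j$. The
entries become $k_j\ff i(k_j+y+i+1)_{n-1-i}$, which are polynomials of
degree $n-1$ in~$k_j$. Their determinant is a constant multiple of the
Vandermonde product. The constant is found at $k_j=j$, where the matrix
is triangular.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We shall find a combination of the rows in which all entries but the
last vanish. The holonomic Ansatz \cite{Z} rests on the same principle,
applied to columns. Here the combination is constructed from a residue.

The $(i,j)$-entry in \eqref{eq:Delta} is $\coef{v^{mj+\al}}f_{\be+i}$, where
\[
f_k=a^kw^{h-k}+\ep w^{h+k}.
\]
We give $f_k$ the weight $2h$, so that $f_k|\si=(-1)^h\ep f_k$. The first
$n_0$ rows belong to $f_\be,\dots,f_h$, and these functions are forms.
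For $k>h$, the function $f_k$ has poles of order $k-h$ at $1$
and~$\infty$, and no other poles.

Fix $n>n_0$, and put
\[
A=n-n_0,\qquad\nu=A+c-1,\qquad N=\ka A+2h=\ka\nu+\ka-D-2.
\]
Since $D\ge0$, we have $\nu\ge c\ge0$. The relative invariant
$\Omega=\Phi K_0^{-\nu-1}$ has weight $-N-2$, and so
\[
F=K^{-A}\,\cR_0\Omega
\]
has weight $2h$. Let $\chi$ be the character of $K^{-A}\Omega$. This
function has weight $-2(\ka A+h+1)$ and satisfies \eqref{eq:Klein} with
sign~$\ep$. Hence $\chi(\si)=(-1)^{h+1}\ep$, and
\begin{equation}\label{eq:anti}
f_k\|\si=-f_k.
\end{equation}

\medskip
{\sc Step 1.} {\it The function $F$ is balanced, and}
\begin{equation}\label{eq:Flead}
F=(-1)^\nu\binom N\nu v^{m(n-1)+\al}+\text{higher powers of $v$}.
\end{equation}
By \eqref{eq:cov} we have $F\|g=K^{-A}\cR_{g^{-1}(0)}\Omega$. All poles
of $\Omega$ lie in the orbit of~$0$, so the residue theorem shows that
$F$ is balanced. Equation \eqref{eq:Flead} follows from \eqref{eq:R0},
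because $N-\nu-\eta A=m(n-1)+\al$. In particular $N\ge\nu$, and the
displayed coefficient is not zero.

From $F\|\rho=F$ and \eqref{eq:Flead} we get
$\chi(\rho)=\zeta^{\al-h}$. Thus the operator
\[
\pi f=\frac1m\sum_{j=0}^{m-1}f\|\rho^j
\]
keeps precisely those terms of a power series whose exponents are
congruent to $\al$ modulo~$m$. By \eqref{eq:anti}, every $\pi f_k$ is
balanced.

\medskip
{\sc Step 2.} {\it There is a linear combination $f$ of
$f_{h+1},\dots,f_{h+A}$ such that $P=F-\pi f$ is a balanced form.}
Choose $f$ so that $f$ and $mF$ have the same polar part at $v=1$. Then
$P$ is balanced and has no pole at~$1$. Since $P\|\rho=P$, it has no
pole at any power of~$\zeta$. By \eqref{eq:Flead} it has none at~$0$.
So the only possible pole of $P$ is~$\infty$. In the relation
$\sum_gP\|g=0$, the $m$ terms with $g(\infty)=\infty$ are equal to~$P$,
and the other terms have no pole at~$\infty$. Hence $P$ has no pole
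there either.

\medskip
{\sc Step 3.} {\it The coefficient of $f_{h+A}$ in $f$ is}
\begin{equation}\label{eq:b}
b=\frac{\ep\,S_\Phi(\nu)}{(1-a)^\nu\,\nu!}\ne0,
\end{equation}
{\it except that it is half of this number if $h=-1$ and $n=1$.}
The polar part of $f_{h+A}$ at $1$ is $a^{h+A}w^{-A}$; in the exceptional
case it is twice this. Since $K\sim mw$ as $v\to1$, we get
$a^{h+A}b=m^{1-A}(\cR_0\Omega)(1)$ in the ordinary case. The substitution
$t=\si(u)$ and \eqref{eq:Klein} give
\[
(\cR_0\Omega)(1)=\Res_{t=0}\,(1-t)^N\Omega(t)\,dt
=-\ep\,a^{N/2}\Res_{u=1-a}\Omega(u)\,du.
\]
With $u=(1-a)y^{1/m}$, the last residue becomes
\[
\frac1m\sum_l\Phi_l(1-a)^{ml-\nu}\Res_{y=1}
\frac{y^{l-\nu/m-1}\,dy}{(1-y)^{\nu+1}}
=-\frac{S_\Phi(\nu)}{m\,(1-a)^\nu\,\nu!}.
\]
All three triples satisfy $a^{\ka/2}=am$, so that $a^{N/2}=a^{h+A}m^A$.
This proves the formula for~$b$.

Suppose that $b=0$. By Step~2, all poles of $F$ then have order less
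than~$A$. Thus $K^{A-1}F$ is a non-zero balanced form of weight $N-\ka$,
and its order at $0$ is $N-\nu-\eta$. The weight in Lemma~\ref{lem:bal}
is then $\ka(\nu-m)-(N-\ka)-2=D-m\ka<0$, a contradiction.

\medskip
{\sc Step 4.} {\it If a balanced form $P'$ of weight $2h$ satisfies
$\coef{v^{mj+\al}}P'=0$ for $0\le j<n_0$, then it does so for all
$j\ge0$.}
Note that $mn_0+\al=2h+1-c+m$. If $c\le m$, this exceeds the degree
of~$P'$, and there is nothing to prove. If $\al<m$, then $P'=\pi P'$ has
order at least $mn_0+\al$ at~$0$. The weight in Lemma~\ref{lem:bal} is
now $\ka(c-m)-2h-2=D-m\ka<0$, and hence $P'=0$.

\medskip
{\sc Step 5.} {\it Conclusion.}
If $\Delta(n_0)=0$, a non-trivial combination of the first $n_0$ rows
vanishes in the first $n_0$ columns. By Step~4 it vanishes in all
columns. So $\Delta(n)=0$, in agreement with \eqref{eq:main}.

If $\Delta(n_0)\ne0$, there is a combination $f'$ of $f_\be,\dots,f_h$
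such that Step~4 applies to $P-\pi f'$. It follows that
\[
\coef{v^{mj+\al}}(f+f')=\coef{v^{mj+\al}}F\qquad\text{for all }j\ge0.
\]
The last row of the matrix belongs to $f_{\be+n-1}=f_{h+A}$. Replacing it
by the row of $f+f'$ and using \eqref{eq:Flead}, we obtain
\[
b\,\Delta(n)=(-1)^\nu\binom N\nu\Delta(n-1).
\]
By \eqref{eq:b}, this says $\Delta(n)=Q_\Phi(\nu)\Delta(n-1)$, with an
extra factor~$2$ if $h=-1$ and $n=1$. The theorem follows by induction
on~$n$.\qed

\section{Variations, I: the tetrahedron}\label{sec:tet}

In the notation of \cite{KKS}, let
\[
E_{\al,\be,\gamma,\delta}(n)=\det_{0\le i,j\le n-1}
\left(3^{i+\be}\binom{i+3j+\gamma}{3j+\al}
+\binom{-i+3j+\delta}{3j+\al}\right).
\]
Let $\mu_r(x)=2$ if $x\equiv r\pmod 3$, and $\mu_r(x)=1$ otherwise. Define
\begin{align*}
p_0(i)&=\frac{2^{i-1}\Gamma(4i-3)\Gamma(\frac{i+1}3)}
{\Gamma(3i-2)\Gamma(\frac{4i-2}3)},
&\theta_0(x)&=2\mu_1(x)(-1)^{\fl{x/3}},\\
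p_1(i)&=\frac{2^{i-2}\Gamma(4i-1)\Gamma(\frac i3)}
{3\,\Gamma(3i-1)\Gamma(\frac{4i}3)},
&\theta_1(x)&=2\mu_2(x)(-1)^{\fl{(x+2)/3}},\\
p_2(i)&=\frac{2^{i-3}\Gamma(4i+1)\Gamma(\frac{i+2}3)}
{\Gamma(3i+1)\Gamma(\frac{4i+2}3)},
&\theta_2(x)&=\mu_0(x)(-1)^{\fl{(x+1)/3}},
\end{align*}
and
\[
P_\al(n)=\prod_{i=1}^np_\al(i),\qquad
\xi(i)=\frac{3\,\Gamma(i)\Gamma(4i-3)\Gamma(4i-2)}
{2\,\Gamma(3i-2)^2\,\Gamma(3i-1)}.
\]
The next theorem is \cite[Conj.~13]{KKS}. For $\al=2$ we have absorbed
the factor $1/n$ that appears there into the product.

\begin{theorem}\label{thm:tet}
For $\al\in\{0,1,2\}$ and all integers $x\ge0$ and $n\ge\max\{x,1\}$, we have
\[
E_{\al,x,\al-x,\al-3x}(n)=\theta_\al(x)\,P_\al(n)\prod_{i=2}^x\xi(i).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=3$, $h=2x-1$ and $\be=x$. Then
$n_0=x$, $c=x+2-\al$, $D=8-4\al$ and $\Phi=(1-v^3)^{2-\al}$. For
$\al=0,1,2$, formula \eqref{eq:s} gives
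\[
s_\Phi(\nu)=\frac{9(4\nu-7)}{4\nu-3},\qquad3,\qquad1,
\]
respectively. Inserting this into \eqref{eq:Q} yields
$Q_\Phi(n+1-\al)=p_\al(n)$. This settles $x=0$, since $\theta_\al(0)=2$.
For $x\ge1$ it reduces the theorem to the case $n=x$.

Put $d=4x-2$ and $\varphi_{x,r}=3^{2x-1-r}w^r+w^{d-r}$. For
$0\le\al\le3$, let
\[
\delta_\al(x)=\det_{0\le i,j\le x-1}
\bigl(\coef{v^{3j+\al}}\varphi_{x,x-1-i}\bigr).
\]
For $\al\le2$ this is the determinant to be evaluated. The values
$\delta_0(1)=4$, $\delta_1(1)=-2$ and $\delta_2(1)=1$ are as claimed.
Let $x\ge2$.

We identify a form $f$ of weight $d$ with $Y^df(X/Y)$, and we apply
$L=\partial_X(\partial_X^3+\partial_Y^3)$, which lowers the weight by~$4$.
Explicitly,
\begin{align}
Lv^l&=l\ff4\,v^{l-4}+l\,(d-l)\ff3\,v^{l-1},\label{eq:Lv}\\
Lw^r&=-r(d-r)\ff3\,w^{r-1}-3r\ff2(d-r)\ff2\,w^{r-2}
-3r\ff3(d-r)\,w^{r-3}.\notag
\end{align}
The second formula, used for $r$ and for $d-r$, gives
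\begin{equation}\label{eq:Lphi}
L\varphi_{x,r}=-3r(d-r)\ff3\varphi_{x-1,r-1}
-3r\ff2(d-r)\ff2\varphi_{x-1,r-2}-r\ff3(d-r)\varphi_{x-1,r-3}.
\end{equation}

Let $1\le\al\le3$. For $j=x-1,\dots,1$, multiply column $j$ by
$(3j+\al)\ff4$ and add a suitable multiple of column $j-1$. By
\eqref{eq:Lv}, its entries become
$\coef{v^{3(j-1)+\al-1}}L\varphi_{x,r}$. Since $L\varphi_{x,0}=0$, the
last row now has only one non-zero entry, namely
$(-1)^\al\binom d\al$ in column~$0$. We expand along this row and use
the triangular relation \eqref{eq:Lphi}. The result is
\begin{align}
\delta_\al(x)&=(-1)^\al\binom d\al\,\delta_{\al-1}(x-1)
\prod_{r=1}^{x-1}\frac{3r\,(d-r)\ff3}{(3r+\al)\ff4}\notag\\
&=(-1)^\al\,\xi(x)\,\frac{(4x-4)!\,(4x-2)\ff\al}
{2\,(3x-3+\al)!\,(\al/3)_{x-1}}\,\delta_{\al-1}(x-1).\label{eq:drec}
\end{align}

To close the recursion we compare $\delta_3(x)$ with $\delta_0(x)$. The
classical apolar pairing
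\[
(f,I)=\sum_l(-1)^l\binom dl^{-1}\coef{v^l}f\cdot\coef{v^{d-l}}I
\]
of forms of weight $d$ is invariant under M\"obius transformations
\cite{GY}. Take
\[
I=\bigl(1+\tfrac52v^3-\tfrac18v^6\bigr)K_0^{x-2}
=v^{x-2}+\dots-8^{1-x}v^d.
\]
We have $I|\si=I$ and $\varphi_{x,r}|\si=-\varphi_{x,r}$, and therefore
$(\varphi_{x,r},I)=0$. This is a linear relation, the same for all~$r$,
between the coefficients of $v^0,v^3,\dots,v^{3x}$ in $\varphi_{x,r}$.
The first of them occurs with the factor $-8^{1-x}$, and the last with
$(-1)^x/\binom d{3x}$. Hence
$\delta_3(x)=-8^{1-x}\binom d{3x}\delta_0(x)$, and \eqref{eq:drec} for
$\al=3$ turns into
\begin{equation}\label{eq:drec0}
\delta_0(x)=2\cdot8^{x-1}\xi(x)\,\delta_2(x-1).
\end{equation}

It remains to see that the claimed values obey the same recursions. We
have $\theta_1(x)=-\theta_0(x-1)$, $\theta_2(x)=\frac12\theta_1(x-1)$ and
$\theta_0(x)=2\theta_2(x-1)$. Furthermore,
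\begin{gather*}
\frac{P_1(x)}{P_0(x-1)}=\frac{(2x-1)\,(4x-4)!}{(3x-2)!\,(\frac13)_{x-1}},
\qquad
\frac{P_2(x)}{P_1(x-1)}=\frac{(4x-2)!}{(3x-1)!\,(\frac23)_{x-1}},\\
\frac{P_0(x)}{P_2(x-1)}=8^{x-1}.
\end{gather*}
Indeed, these identities hold for $x=1$, and in passing from $x-1$
to~$x$ both sides are multiplied by
\[
\frac{3(4x-2)(4x-4)(4x-5)(4x-7)}{(3x-2)\ff4},\qquad
\frac{4(4x-2)(4x-3)(4x-5)}{(3x-1)(3x-2)(3x-4)},\qquad8,
\]
respectively. Now \eqref{eq:drec} and \eqref{eq:drec0} complete the
induction on~$x$.
\end{proof}

\section{Variations, II: the octahedron}\label{sec:oct}

Again following \cite{KKS}, let
\[
G_{\al,\be,\gamma,\delta}(n)=\det_{0\le i,j\le n-1}
\left(2^{i+\be}\binom{i+4j+\gamma}{4j+\al}
+\binom{-i+4j+\delta}{4j+\al}\right).
\]
We use the Klein forms $1$, $H$, $T$, $H^2$, $HT$, of weights
$D=0,8,12,16,20$, and write $Q_D$ and $s_D$ for $Q_\Phi$ and~$s_\Phi$. Thus
\begin{equation}\label{eq:QD}
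Q_D(\nu)=\frac{(6\nu+4-D)\ff\nu}{(1+\frac\nu4)_\nu\,s_D(\nu)}.
\end{equation}
The sums in \eqref{eq:s} have at most six terms. Adding them up gives
$s_0=1$ and
\begin{equation}\label{eq:sD}
\begin{gathered}
s_8=\frac{16(6\nu-5)}{5(5\nu-4)},\qquad
s_{16}=\frac{768(\nu-2)(2\nu-5)(6\nu-13)}{5(5\nu-4)(5\nu-8)(5\nu-12)},\\
s_{12}=\frac{96(3\nu-4)(3\nu-5)}{5(5\nu-4)(5\nu-8)},\qquad
s_{20}=\frac{1536(\nu-3)(3\nu-8)(3\nu-10)(6\nu-17)}
{5(5\nu-4)(5\nu-8)(5\nu-12)(5\nu-16)}.
\end{gathered}
\end{equation}

The next theorem is \cite[Conj.~23]{KKS}. Formulas \eqref{eq:G4} and
\eqref{eq:G5} were first proved in \cite{CCY}.

\begin{theorem}\label{thm:oct}
For all $n\ge1$, we have
\begin{align}
G_{0,2,3,-1}(n)&=\prod_{i=1}^n
\frac{(2i-1)(4i-3)(4i-1)\Gamma(6i)\Gamma(\frac{i+3}4)}
{i(i+1)(i+2)(3i-1)\Gamma(5i-1)\Gamma(\frac{5i+3}4)},\label{eq:G1}\\
G_{1,3,6,0}(n)&=\prod_{i=1}^n
\frac{8(2i-1)(2i+1)^2(4i-1)(4i+1)\Gamma(6i+2)\Gamma(\frac{i+2}4)}
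{(i+1)_4\,\Gamma(5i+2)\Gamma(\frac{5i+6}4)},\label{eq:G2}\\
G_{1,1,0,-2}(n)&=-4\prod_{i=1}^n
\frac{(3i-2)\Gamma(6i-5)\Gamma(\frac i4)}
{8\,\Gamma(5i-4)\Gamma(\frac{5i}4)},\label{eq:G3}\\
G_{3,0,3,3}(n)&=2\prod_{i=1}^n
\frac{\Gamma(6i-1)\Gamma(\frac{i+3}4)}
{\Gamma(5i)\Gamma(\frac{5i-1}4)},\label{eq:G4}\\
G_{2,1,2,0}(n)&=\prod_{i=1}^n
\frac{\Gamma(6i-1)\Gamma(\frac{i+2}4)}
{2(2i-1)\Gamma(5i-1)\Gamma(\frac{5i-2}4)}.\label{eq:G5}
\end{align}
For all $n\ge3$, we have
\begin{align*}
G_{3,0,3,3}(n)&=\tfrac23G_{0,1,-2,-4}(n+1)
=-\tfrac1{672}G_{1,3,-2,-8}(n+1)=\tfrac1{63}G_{5,4,3,-5}(n)\\
&=\tfrac4{1002001}G_{6,6,3,-9}(n)=-\tfrac85G_{9,5,8,-2}(n-1),\\
G_{1,1,0,-2}(n)&=-\tfrac1{49}G_{2,3,0,-6}(n)=-\tfrac27G_{6,4,5,-3}(n-1)
=-\tfrac4{5577}G_{7,6,5,-7}(n-1),\\
G_{2,1,2,0}(n)&=2G_{7,4,7,-1}(n-1).
\end{align*}
\end{theorem}

\begin{proof}
Apart from \eqref{eq:G1} and \eqref{eq:G2}, all these determinants are
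instances of Theorem~\ref{thm:main} with $\ep=1$ and $c\le4$. The data
are listed below. For $h\ge0$, the constant $C$ is a determinant of
order $n_0\le3$.
\[
\begin{array}{l|rrrr|r}
(\al,\be,\gamma,\delta)&h&n_0&c&D&C\\\hline
(3,0,3,3)&-1&0&0&0&2\\
(0,1,-2,-4)&2&2&1&0&3\\
(1,3,-2,-8)&5&3&2&0&-10752\\
(5,4,3,-5)&5&2&2&0&1008\\
(6,6,3,-9)&8&3&3&0&256\cdot1001^2\\
(9,5,8,-2)&5&1&2&0&-10\\\hline
(1,1,0,-2)&1&1&2&8&-2\\
(2,3,0,-6)&4&2&3&8&392\\
(6,4,5,-3)&4&1&3&8&28\\
(7,6,5,-7)&7&2&4&8&356928\\\hline
(2,1,2,0)&0&0&3&16&1\\
(7,4,7,-1)&3&0&4&16&1
\end{array}
\]
By \eqref{eq:QD} and \eqref{eq:sD}, the $i$-th factors in
\eqref{eq:G3}, \eqref{eq:G4} and \eqref{eq:G5} are $Q_8(i)$ (for
$i\ge2$), $Q_0(i-1)$ and $Q_{16}(i+2)$. The first factor in
\eqref{eq:G3} is~$\frac12$. This proves these three formulas. Within
each chain of relations, the products \eqref{eq:main} have the same
upper limit. So the relations follow from the table and the values
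\[
Q_0(0)=1,\quad Q_0(1)=8,\quad Q_0(2)=64,\quad
Q_8(2)=4,\quad Q_8(3)=32,\quad Q_{16}(3)=2.
\]

For \eqref{eq:G1} and \eqref{eq:G2} we use the sign $\ep=-1$. Direct
differentiation gives, for $k>h\ge0$,
\[
\frac{d^{2h+1}}{dv^{2h+1}}\bigl(2^kw^{h-k}-w^{h+k}\bigr)
=(k-h)_{2h+1}\bigl(2^kw^{-h-1-k}+w^{-h-1+k}\bigr).
\]
(This reflects Bol's identity \cite{Bol}.) Let $\al'\ge0$, and suppose
that $D=22-6\al'-2h$ is $12$ or~$20$. Apply Theorem~\ref{thm:main} with
$\ep=-1$, $\be=h+1$ and $\al=\al'+2h+1$, so that $n_0=0$ and $c=4-\al'$.
Differentiation only rescales and relabels the columns. We obtain
\begin{equation}\label{eq:Bol}
G_{\al',h+1,\al'+2h+1,\al'-1}(n)=\prod_{i=1}^n
\frac{(4i-3+\al')_{2h+1}}{(i)_{2h+1}}\,Q_D(i+3-\al').
\end{equation}
By \eqref{eq:QD} and \eqref{eq:sD},
\[
Q_{20}(i+3)=\frac{\Gamma(6i)\Gamma(\frac{i+3}4)}
{2(3i-1)\Gamma(5i-1)\Gamma(\frac{5i+3}4)},\qquad
Q_{12}(i+2)=\frac{(2i+1)\Gamma(6i+2)\Gamma(\frac{i+2}4)}
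{2\,\Gamma(5i+2)\Gamma(\frac{5i+6}4)}.
\]
Hence the cases $(\al',h)=(0,1)$ and $(1,2)$ of \eqref{eq:Bol} are
\eqref{eq:G1} and \eqref{eq:G2}.
\end{proof}

The case $(\al',h)=(0,5)$ of \eqref{eq:Bol} evaluates $G_{0,6,11,-1}(n)$,
which lies outside the range searched in~\cite{KKS}. There are in fact
infinitely many further cases.

\begin{theorem}\label{thm:inf}
Let $h\ge0$. Choose $D\in\{0,8,16\}$ so that $c=(2h+2+D)/6$ is an
integer, write $2h+5-c=4n_0+\al$ with $0\le\al\le3$, and put
$\be=h+1-n_0$. Then there is an integer $C_h\ne0$ such that, for all
$n\ge n_0$,
\[
G_{\al,\be,\al-n_0,\al-n_0-2\be}(n)=C_h\prod_{\nu=c}^{n-n_0+c-1}Q_D(\nu).
\]
\end{theorem}

For example, $h=6$ gives
$G_{0,4,-3,-11}(n)=-19800\prod_{\nu=5}^{n+1}Q_{16}(\nu)$ for $n\ge3$.

\begin{proof}
We have $24n_0+6\al=10h+28-D$, which implies $0\le n_0\le h+1$. So
Theorem~\ref{thm:main} applies, and it remains to prove that
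$\Delta(n_0)\ne0$. Suppose the contrary. We use the notation of
Section~\ref{sec:proof}.

Since $f_k=2^k(w^{h-k}-w^{h-k}\|\si)$, Step~4 provides a polynomial
$u\ne0$ of degree less than $n_0$ with $\pi(u-u\|\si)=0$. In other
words, the five forms
\[
P_\infty=4\pi u,\qquad P_{\zeta^{-j}}=-u\|\si\rho^j\quad(0\le j\le3)
\]
add up to zero. Each $P_p$ has order at least $2h+1-n_0$ at~$p$.
Lemma~\ref{lem:J} with $r=n_0$ gives a function $\psi\ne0$ of weight
$-2h-2$, without a pole at~$0$, such that $\cR_p\psi=P_p$.

This function is balanced. First, $\psi\|\rho=\psi$ by uniqueness.
Second, as $g$ runs through the elements with $g(\infty)=\zeta^{-j}$,
the product $\si\rho^jg$ runs through the powers of~$\rho$. Hence
\[
\cR_\infty\Bigl(\sum_g\psi\|g\Bigr)=\sum_g(\cR_{g(\infty)}\psi)\|g
=16\pi u-16\pi u=0.
\]
So $\sum_g\psi\|g$ has no pole at $\infty$. Being a relative invariant,
it has no pole at any zero of~$K$. It is thus a form of negative weight,
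and it vanishes.

Let $e\ge0$ be the order of $\psi$ at $0$. From $\psi\|\rho=\psi$ we get
$e\equiv\al-2h-1\equiv-c\pmod4$. Since $3c=h+1+D/2$, we also have
$-c\equiv h+1\pmod4$. Therefore $e\equiv h+1$ and $\al\equiv3h+2$, so
that $e+\al\equiv3\pmod4$ and $e\ge3-\al$.

Now $K^{n_0}\psi$ is a non-zero balanced form of weight $d=6n_0-2h-2$,
and its order at $0$ is at least $n_0+3-\al$. Lemma~\ref{lem:bal} gives
a non-zero relatively invariant form of weight
\[
6(d-n_0-2+\al)-d-2=24n_0+6\al-10h-24=4-D.
\]
This is impossible for $D=8$ and $D=16$. For $D=0$, the zeros of the form
would contain an orbit of at most four points. But the point stabilizers
in $\cG\cong S_4$ are cyclic, so every orbit has at least six points.
\end{proof}

\section{Variations, III: the triangle}\label{sec:tri}

Let
\[
F_\al(n)=\det_{0\le i,j\le n-1}\left(4^i\binom{x+i+2j+\al}{2j+\al}
+\binom{x-i+2j+\al}{2j+\al}\right).
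\]
By \cite[Th.~15]{KKS},
\begin{equation}\label{eq:F1}
F_1(n)=2^{\binom{n+1}2+1}3^{\binom n2}\prod_{i=1}^n\frac{i!}{(2i)!}
\prod_{i=0}^{n-1}(x+3i+1)_{n-i}.
\end{equation}
In view of \eqref{eq:F1}, the statement of \cite[Th.~16]{KKS} is that
\begin{equation}\label{eq:Pol}
\frac{F_3(n)}{F_1(n)}=\frac{(x+2)(x+3)}{(2n+1)!}\Pol_n(x)
\end{equation}
with a monic polynomial $\Pol_n(x)$ of degree $2n-2$. The polynomials
for $n\le3$ are listed in \cite{KKS}. The following recurrence, with its
coefficients multiplied out, is \cite[Conj.~17]{KKS}.

\begin{theorem}\label{thm:rec}
Let $\Theta_k=18k^2+9kx-3x^2-21x-23$ and
\[
\Pi_k=(k-x-2)(k+x+2)(3k+x+3)(3k+x+5)(3k+x+7).
\]
Then, for all $n\ge1$,
\[
3\Pol_{n+3}-2\Theta_{n+2}\Pol_{n+2}+(\Pi_{n+1}-\Pi_n)\Pol_{n+1}
-6(n+1)\Pi_n\Pol_n=0.
\]
\end{theorem}

\begin{proof}
It suffices to treat real $x>0$. Put $s=x+1$ and $d=-2s$. The
$(i,j)$-entry of $F_\al(n)$ is $\coef{v^{2j+\al}}r_i$, where
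$r_i=w^{-s}((4/w)^i+w^i)$.

\medskip
{\sc Step 1.} {\it A triangular basis for the rows.} For $|v|<1$, let
\begin{align*}
J_k&=w^{-s}\int_0^1\tau^{s-1}(1-\tau)^k
\bigl(\tau(1+\tau)(w+4/w-4)-2\bigr)^k\,d\tau\\
&=(1-v^2)^{-s-k}\int_{-1}^v(1+y)^{s-1}(3+y)^k(v^2-y^2)^k\,dy.
\end{align*}
The two integrals are related by $1+y=(1+v)\tau$. The first shows that
$J_k$ is a combination of $r_0,\dots,r_k$. Its two lowest coefficients
in~$w$ are beta integrals. For $k\ge1$ we find
\begin{equation}\label{eq:Jw}
J_k=M_kw^{-s-k}+\Bigl(\frac{s-k}4M_k-2kM_{k-1}\Bigr)w^{1-s-k}+\cdots,
\qquad M_k=\frac{4^k\,k!}{2\,(\frac{s+k}2)_{k+1}},
\end{equation}
while $J_0=M_0w^{-s}$. So $J_0,\dots,J_k$ span the same space as
$r_0,\dots,r_k$.

The odd part $O_k$ of $J_k$ arises from the second formula if
$\int_{-1}^v$ is replaced by $\frac12\int_{-v}^v$. Hence
\begin{equation}\label{eq:Jv}
O_k=N_kv^{2k+1}(1+e_kv^2+\cdots),
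\end{equation}
where
\[
N_k=\frac{12^k\,k!^2}{(2k+1)!},\qquad
e_k=s+k+\frac{9x(x-1)+6kx+k(k-1)}{18(2k+3)}.
\]
Expand $v=\sum_{k\ge0}\lambda_kO_k$ as a formal power series. The
quotient \eqref{eq:Pol} does not change if each $r_i$ is replaced
by~$J_i$. Cramer's rule, applied to the coefficients of
$v,v^3,\dots,v^{2n+1}$, therefore gives
\begin{equation}\label{eq:lambda}
\lambda_n=\frac{(-1)^nF_3(n)}{N_nF_1(n)}
=(-1)^n\frac{(x+2)(x+3)}{12^n\,n!^2}\Pol_n(x).
\end{equation}

\medskip
{\sc Step 2.} {\it An operator that annihilates $v$.} Identify $f(v)$
with $Y^df(X/Y)$, and let
\[
\cD=X(9Y^2-X^2)\,\partial_X(\partial_Y^2-\partial_X^2)
+(X^2+3Y^2)(3\partial_X^2+\partial_Y^2)-12(d-1)(d-2).
\]
Then
\begin{equation}\label{eq:Dv}
\cD v^l=A_lv^{l-2}+B_lv^l-(l-1)(d-l)\ff2\,v^{l+2},
\end{equation}
with $A_l=-9l(l-1)(l-3)$ and $B_l=l^3-l+3(3l+1)(d-l)\ff2-12(d-1)\ff2$.
In particular, $\cD$ preserves parity, and $\cD v=0$.

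In the variables $W=Y-X$ and $Z=2Y$, the first two terms of $\cD$ are
\begin{multline*}
-2(W+Z)(2W^2-5WZ+2Z^2)\,\partial_W\partial_Z(\partial_W+\partial_Z)\\
+4(W^2-WZ+Z^2)(\partial_W^2+\partial_W\partial_Z+\partial_Z^2).
\end{multline*}
This is symmetric in $W$ and $Z$, and it changes exponents by at
most~$2$. Since $r_i$ is a multiple of $(WZ)^{-s}((Z/W)^i+(W/Z)^i)$, we
see that $\cD r_i$ is a combination of $r_0,\dots,r_{i+2}$. We also read
off, with $q=d-p$,
\begin{equation}\label{eq:Dw}
\cD w^p=a_pw^{p-2}+b_pw^{p-1}+\cdots,
\end{equation}
where
\[
a_p=-16p(p-1)(q-1),\qquad
b_p=4p(3pq-2q^2+q-2p+2)=\tfrac q4a_{p+1}-\tfrac{q+2}4a_p.
\]

\medskip
{\sc Step 3.} {\it The matrix of $\cD$.} By Step~2 we can write
$\cD J_k=\sum_{j\le k+2}d_{k,j}J_j$, and the odd parts satisfy the same
relation. Let $k\ge1$. By \eqref{eq:Jv} and \eqref{eq:Dv}, we have
$d_{k,j}=0$ for $j<k-1$, and
\begin{align*}
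d_{k,k-1}&=A_{2k+1}N_k/N_{k-1}=-216k^2(k-1),\\
d_{k,k}&=B_{2k+1}+A_{2k+3}e_k-A_{2k+1}e_{k-1}=-12k\,\Theta_k.
\end{align*}
Next we compare the two lowest powers of $w$, using \eqref{eq:Jw} and
\eqref{eq:Dw} with $p=-s-k$. The first comparison, which is also valid
for $k=0$, gives
\[
d_{k,k+2}=\frac{a_pM_k}{M_{k+2}}=-\frac{\Pi_k}{4(k+1)(k+2)}.
\]
In the second comparison the multiples of $M_k$ cancel, by the last
expression for~$b_p$. What remains is
\[
d_{k,k+1}=2(k+2)\,d_{k,k+2}-2k\,d_{k-1,k+1}
=-\frac{\Pi_k-\Pi_{k-1}}{2(k+1)}.
\]

Finally, the coefficient of $O_{n+2}$ in $0=\cD v=\sum_k\lambda_k\cD O_k$ is
$\sum_{k=n}^{n+3}\lambda_kd_{k,n+2}$. Inserting \eqref{eq:lambda} and the
four values above gives the recurrence.
\end{proof}

\section{Open questions}\label{sec:open}

Theorems~\ref{thm:tet}, \ref{thm:oct} and~\ref{thm:rec} settle the
conjectures of \cite{KKS} that were left after \cite{CCY}. We have not
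found a closed form for the constants $C_h$ in Theorem~\ref{thm:inf}; we
only know that they are non-zero. Nor have we proved a converse of
Theorem~\ref{thm:main}, that is, a classification of all parameters for
which \eqref{eq:Delta} has a product formula.

The authors of \cite{KKS} also asked for $q$-analogues, and they gave one
in the case $m=1$. We can add a $q$-analogue of \eqref{eq:F1}. Write
$(X;q)_k=\prod_{l=0}^{k-1}(1-Xq^l)$.

\begin{theorem}\label{thm:q}
Let $U_i(z)=(1+z)^i+(1+z)^{-i}$. For all $n\ge1$, we have
\begin{multline*}
\det_{0\le i,j\le n-1}\bigl(U_i(q^{-j-1})-X^{j+1}U_i(q^{j+1})\bigr)\\
=2\prod_{1\le j<l\le n}\frac{(q^j-q^l)(1+q^j+q^l)}{q^{j+l}(1+q^j)(1+q^l)}
\prod_{i=0}^{n-1}(Xq^{3i};q)_{n-i}.
\end{multline*}
\end{theorem}

\begin{proof}
We use identification of factors \cite[Sec.~2.4]{Kr}. The determinant
has degree at most $\binom{n+1}2$ in~$X$. We have $U_0=2$, and for
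$i\ge1$ the function $U_i$ is a monic polynomial of degree~$i$ in
$y=z^2/(1+z)$. The substitution $z\mapsto1/z$ multiplies $y$ by $z^{-3}$
and $1+y$ by~$z^{-1}$. So, if $i+l\le n-1$, the combination of rows that
belongs to $y^i(1+y)^l$ vanishes at $X=q^{-3i-l}$. For fixed $3i+l$ these
combinations are linearly independent. This accounts for the
$\binom{n+1}2$ linear factors on the right-hand side. At $X=0$ we get
twice the Vandermonde determinant of the numbers $1/(q^j+q^{2j})$,
$1\le j\le n$, which is the stated prefactor.
\end{proof}

To recover \eqref{eq:F1}, put $X=q^{s}$ with $s=x+1$, and
$v_j=(q^{j+1}-1)/(q^{j+1}+1)$. With $r_i$ as in Section~\ref{sec:tri},
the $(i,j)$-entry is then $-2^{-i}(1+v_j)^s(r_i(v_j)-r_i(-v_j))$. Now
divide by $\prod_jv_j\prod_{j<l}(v_l^2-v_j^2)$ and let $q\to1$. For
$X$ a power of~$q$, the determinant in Theorem~\ref{thm:q} is, up to
elementary operations, a specialization of the determinant in Fischer's
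bounded Littlewood identity \cite{Fi}, which is the starting point
of~\cite{FS}.

A $q$-analogue of Di Francesco's determinant \eqref{eq:DF} itself is
still missing.

\end{document}
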